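\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\FF}{{\cal F}}
\newcommand{\MM}{{\cal M}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\Qed}{\hfill$\Box$\medskip}
\newcommand{\sect}[1]{\vskip0.6cm\noindent{\bf #1}\par\nopagebreak\vskip0.3cm}
\newcommand{\step}[1]{\vskip0.4cm\noindent\underline{#1}\par\nopagebreak\vskip0.2cm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title{On pointwise estimates of positive definite functions:\\
arbitrary groups and sparse supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large can a normalized positive definite function be at a point $z$, if its support lies in a given open set $\Omega$? Kolountzakis and R\'ev\'esz showed that in $\RR^d$ and $\TT^d$ the answer depends only on which multiples of $z$ belong to $\Omega$. Krenedits and R\'ev\'esz extended this to locally compact Abelian groups, and under additional hypotheses to non-Abelian ones. We remove these hypotheses, as they asked, and prove the reduction for all the values on an amenable subgroup at once.

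We then obtain a sharp estimate for the reduced problem. If $z$ has infinite order, $N$ is sufficiently large, and $\Omega$ contains at most $N$ positive powers of $z$, then $|f(z)|\le\cos\frac{\pi}{N+2}$, whichever powers these are. Thus the Carath\'eodory--Fej\'er inequality remains true when the degree is replaced by the number of frequencies. This solves a problem of Kolountzakis and R\'ev\'esz for all but finitely many values of its parameter.
\end{abstract}

\sect{\S 1 Extremal problems for positive definite functions, on groups and for polynomials}

Let $G$ be a locally compact Hausdorff group with unit $e$, and let $\Omega$ be an open symmetric neighbourhood of $e$. We write $\FF_G(\Omega)$ for the class of continuous positive definite functions $f:G\to\CC$ with $f(e)=1$ whose support is a compact subset of $\Omega$.

\begin{problem}\label{pr:point}
{\rm (Pointwise extremal problem).} For $z\in\Omega$, find
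\begin{align*}
\MM_G(\Omega,z)&:=\sup\{f(z):f\in\FF_G(\Omega),\ f\text{ real}\},\\
{\cal C}_G(\Omega,z)&:=\sup\{|f(z)|:f\in\FF_G(\Omega)\}.
\end{align*}
\end{problem}

\begin{problem}\label{pr:trig}
{\rm (Carath\'eodory--Fej\'er type problem).} For $H\subseteq\{2,3,\dots\}$, find the supremum $M(H)$ of $\lambda$ over the nonnegative cosine polynomials
$$
1+\lambda\cos t+\sum_{k\in H}c_k\cos kt .
$$
\end{problem}

Carath\'eodory \cite{Cara} and Fej\'er \cite{Fej} found that $M(\{2,\dots,N\})=2\cos\frac{\pi}{N+2}$. Boas and Kac \cite{BK} solved Problem \ref{pr:point} for intervals of $\RR$, and Arestov, Berdysheva and Berens \cite{ABB} studied it for arcs of $\TT$. The main result of Kolountzakis and R\'ev\'esz \cite{KR} is that in $\RR^d$ and $\TT^d$
\begin{equation}\label{reduction}
\MM_G(\Omega,z)=\tfrac12M(H(\Omega,z)),\qquad H(\Omega,z):=\{k\ge2:z^k\in\Omega\},
\end{equation}
for $z$ of infinite order, with a discretized counterpart for $z$ of finite order. (We write the group operation multiplicatively.)

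Krenedits and R\'ev\'esz proved the same for all locally compact Abelian groups \cite{KrR1}. In \cite{KrR2} they treated non-Abelian groups, assuming either that the exponents of the powers of $z$ in $\Omega$ form an interval, or a further condition which they call roundness. They asked whether such assumptions are needed. Our Theorem \ref{th:group} shows that they are not.

Formula \eqref{reduction} does not say how large the extremal value is, and $M(H)$ is known only for special sets $H$. The general form of this question is Problem 5 of \cite{KR} (in the numbering of the arXiv version).

\begin{problem}\label{pr:delta}
{\rm (Prescribed number of frequencies).} Find
$$
\Delta(n):=\sup\{M(H)/2:\ |H|=n\}.
$$
\end{problem}

The best estimates we know of are those of R\'ev\'esz, quoted in \cite{KR}:
$$
1-\frac{5}{(n+1)^2}\le\Delta(n)\le1-\frac{0.5}{(n+1)^2}.
$$
They leave a factor of ten in $1-\Delta(n)$ undecided. Our Theorem \ref{th:sparse} gives the exact value for all large $n$.

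\begin{remark}
When $f(z)$ is replaced by $\int f$, it is known that intervals are extremal among subsets of $\RR$ or $\ZZ$ of given measure. This was shown by Kolountzakis and R\'ev\'esz \cite{KR2}, using packing sets, whose differences avoid the support of $f$. In Problem \ref{pr:delta} the relevant object is a second difference of the coefficient sequence, whose support may be three times as large as that of the sequence. We keep the idea of selecting points greedily, but we replace avoidance by a sign condition.
\end{remark}

\sect{\S 2 Preliminaries. Formulation of the results}

A discrete group $\Gamma$ is {\it amenable} if for every finite $S\subseteq\Gamma$ and $\eta>0$ there is a finite nonempty $A\subseteq\Gamma$ with
\begin{equation}\label{folner}
|xA\,\triangle\,A|\le\eta|A|\qquad(x\in S).
\end{equation}
All solvable groups, in particular all cyclic groups, are amenable.

\begin{theorem}\label{th:group}
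Let $G$ and $\Omega$ be as in \S 1, and let $\Gamma$ be a subgroup of $G$, not necessarily closed, which is amenable as a discrete group. For $\psi:\Gamma\to\CC$ the following are equivalent.
\begin{itemize}
\item[(i)] $\psi$ is positive definite, $\psi(e)=1$, and $\psi=0$ on $\Gamma\setminus\Omega$.
\item[(ii)] For every finite $S\subseteq\Gamma$ and $\eta>0$ there is an $f\in\FF_G(\Omega)$ with $|f-\psi|\le\eta$ on $S$.
\end{itemize}
If $\psi$ is real, then $f$ can be taken real.
\end{theorem}

\begin{theorem}\label{th:sparse}
There is an absolute constant $N_0$ with the following property. Let $N\ge N_0$, and let
$$
\varphi(t)=1+2\sum_{k\ge1}a_k\cos kt\ge0
$$
be a cosine polynomial of arbitrary degree in which at most $N$ of the coefficients $a_k$, $k\ge1$, are nonzero. Then $a_1\le\cos\frac{\pi}{N+2}$. Consequently
$$
\Delta(n)=\cos\frac{\pi}{n+3}\qquad(n\ge N_0-1).
$$
\end{theorem}

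\begin{remark}
One step of the proof uses compactness, so we obtain no numerical value for $N_0$. We expect that $N_0=1$ is admissible, but we do not prove this.
\end{remark}

We use two classical facts, besides standard Fourier analysis. The first is Fej\'er's extremal example \cite{Fej}. For an integer $W\ge1$, let $c^{(W)}$ be the autocorrelation of the finite sequence $\sin\frac{j\pi}{W+2}$, $1\le j\le W+1$, normalized by $c^{(W)}_0=1$. It is positive definite, it is positive for $|k|\le W$ and zero otherwise, and
\begin{equation}\label{fejer}
c^{(W)}_1=\cos\frac{\pi}{W+2}.
\end{equation}
Taking $W=n+1$ gives $\Delta(n)\ge\cos\frac{\pi}{n+3}$ for every $n$.

The second is the factorization theorem of Boas and Kac \cite{BK}; see also \cite{EGR}. A continuous positive definite function on $\RR$ vanishing outside $[-1,1]$ can be written as $u*\tilde u$, where $u\in L^2(\RR)$ vanishes outside $[-\frac12,\frac12]$ and $\tilde u(x):=\overline{u(-x)}$.

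\sect{\S 3 Proof of Theorem \ref{th:group}}

Clearly (ii) implies (i). Assume (i). The functions $x\mapsto|xA\cap A|/|A|$ are positive definite on $\Gamma$, finitely supported and equal to $1$ at $e$. By \eqref{folner} they approximate $1$ on any finite set. After multiplying $\psi$ by one of them, we may assume that $\psi$ has finite support $F\subseteq\Omega$. We may also enlarge $S$ so that $F\subseteq S$.

\step{A positive definite function with the required support}

Let $\delta$ be the modular function of $G$. On $L^2(G)$, taken with a left Haar measure, we have the commuting unitary representations
$$
\lambda(x)v(y)=v(x^{-1}y),\qquad\rho(x)v(y)=\delta(x)^{1/2}v(yx).
$$
Every finitely supported positive definite function $h$ on $\Gamma$ has nonnegative sum. Indeed,
$$
0\le\frac1{|A|}\sum_{\alpha,\alpha'\in A}h(\alpha'\alpha^{-1})=\sum_{x\in\Gamma}h(x)\frac{|xA\cap A|}{|A|},
$$
and \eqref{folner} applies. Taking $h(\gamma)=\psi(\gamma)\inner{\rho(\gamma)v}{v}$ shows that
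$$
T:=\sum_{\gamma\in F}\psi(\gamma)\rho(\gamma)
$$
is a positive operator. It commutes with $\lambda$, and hence so does $T^{1/2}$.

Choose a compact neighbourhood $V$ of $e$ so small that
$$
V\gamma V^{-1}\subseteq\Omega,\qquad V\gamma V^{-1}\cap S=\{\gamma\}\qquad(\gamma\in F).
$$
For a unit vector $u\ge0$ supported in $V$ put
$$
f(x):=\inner{\lambda(x)Tu}{u}=\inner{\lambda(x)T^{1/2}u}{T^{1/2}u}.
$$
This function is continuous and positive definite, and it is real if $\psi$ is. The term $\inner{\lambda(x)\rho(\gamma)u}{u}$ vanishes unless $x\in V\gamma V^{-1}$. Therefore $f$ has compact support in $\Omega$, and
\begin{equation}\label{values}
f(x)=\psi(x)\inner{\lambda(x)\rho(x)u}{u}\qquad(x\in S).
\end{equation}
In particular $f(e)=1$, so $f\in\FF_G(\Omega)$.

\step{The choice of $u$}

We need $u$ to be almost invariant under conjugation by $S$. That amenability yields such almost invariance is a known principle: it is used for Fourier multipliers by Caspers, Parcet, Perrin and Ricard \cite{CPPR}. We include the short argument in the form needed here.

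The formula $\tau_xw(y):=\delta(x)w(x^{-1}yx)$ defines an action of $G$ by isometries of $L^1(G)$. Take $A$ as in \eqref{folner}, and take $w_0\ge0$ of integral $1$ supported in the neighbourhood $\bigcap_{\alpha\in A}\alpha^{-1}V\alpha$ of $e$. Then
$$
w:=\frac1{|A|}\sum_{\alpha\in A}\tau_\alpha w_0
$$
is supported in $V$, has integral $1$, and satisfies $\|\tau_xw-w\|_1\le\eta$ for $x\in S$. Let $u:=\sqrt w$. Since $\lambda(x)\rho(x)u=\sqrt{\tau_xw}$, and $(\sqrt\xi-\sqrt{\xi'})^2\le|\xi-\xi'|$ for $\xi,\xi'\ge0$, we get
$$
2-2\inner{\lambda(x)\rho(x)u}{u}=\|\sqrt{\tau_xw}-\sqrt w\|_2^2\le\eta\qquad(x\in S).
$$
By \eqref{values}, $|f-\psi|\le\eta/2$ on $S$. \Qed

\sect{\S 4 Applications of Theorem \ref{th:group}}

The first application answers the question of \cite{KrR2}.

\begin{corollary}\label{cor:cyclic}
Let $G$ be any locally compact group, let $z\in\Omega$, and let $Z$ be the cyclic group generated by $z$, with the discrete topology. Then
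$$
\MM_G(\Omega,z)=\MM_Z(\Omega\cap Z,z),\qquad{\cal C}_G(\Omega,z)={\cal C}_Z(\Omega\cap Z,z).
$$
These constants do not change if we admit all positive definite $f$ with $f(e)=1$ that vanish outside $\Omega$. If $z$ has infinite order, they are all equal to $\frac12M(H(\Omega,z))$.
\end{corollary}

\noindent{\bf Proof.} Apply Theorem \ref{th:group} with $\Gamma=Z$, once in $G$ and once in $Z$ itself. Condition (i) is the same in both cases, and it is satisfied by the restriction of every function in the wider class. This proves the first two assertions.

If $Z\cong\ZZ$, the real functions in $\FF_Z(\Omega\cap Z)$ are the coefficient sequences of the polynomials in Problem \ref{pr:trig}, with $f(z)=\lambda/2$. A complex $f$ can be replaced by ${\rm Re}\,(f\chi)$, where $\chi$ is a character of $Z$ with $f(z)\chi(z)=|f(z)|$. \Qed

Theorem \ref{th:group} also reduces problems involving several points. If $z_1,\dots,z_k$ generate an amenable group $\Gamma$, for instance if they commute, then the closure of the set of vectors $(f(z_1),\dots,f(z_k))$, $f\in\FF_G(\Omega)$, depends only on the abstract group $\Gamma$, these generators, and the set $\Omega\cap\Gamma$.

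\begin{remark}
Amenability cannot be omitted. If $G=\Gamma=\Omega$ is discrete and $\psi\equiv1$, then (ii) is one of the classical characterizations of amenability.
\end{remark}

\sect{\S 5 Proof of Theorem \ref{th:sparse}}

Call a real, even, finitely supported sequence $a=(a_k)_{k\in\ZZ}$ {\it admissible} if $a_0=1$ and $\varphi(t):=\sum_ka_ke^{ikt}\ge0$. Then $|a_k|\le1$ for all $k$. To such a sequence we attach
$$
K:=\{k\ge1:a_k\ne0\},\qquad N:=|K|,\qquad L:=N+2,\qquad\theta:=\pi/L .
$$
Let $p$ be the largest integer with $\{1,\dots,p\}\subseteq K$, and let $r:=N-p$ be the number of the remaining frequencies. Call $a$ {\it exceptional} if $a_1>\cos\theta$.

The proof has four parts. We first remove very high frequencies from an exceptional sequence. Next we show that a long exceptional sequence has $r=o(L)$. We then construct an alternating sum of exponentials on which a certain quadratic form is large. Finally we show that the same form is bounded on all sums of this kind.

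\step{Removing high frequencies}

\begin{lemma}\label{lem:angle}
If $a$ is admissible, $\Lambda\ge2$ and $a_1>\cos(\pi/\Lambda)$, then $a_k>0$ for $1\le k\le\Lambda/2$.
\end{lemma}

\noindent{\bf Proof.} The functions $e^{ikt}$ are unit vectors of $L^2(\varphi\,dt/2\pi)$, regarded as a real Hilbert space. Consecutive ones make an angle less than $\pi/\Lambda$. By the triangle inequality for angles, $\arccos a_k<k\pi/\Lambda\le\pi/2$. \Qed

\begin{lemma}\label{lem:tail}
For every exceptional sequence there is an exceptional sequence with the same value of $p$ which satisfies
\begin{equation}\label{tail}
\sum_{k\in K}k\le3L^2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} For an integer $W\ge0$ let $n(W)$ be the number of $k\in K$ with $k>W$. If $W\ge L$, the product $ac^{(W)}$ is admissible, has $N-n(W)$ frequencies, and has the same $p$ as $a$. Whenever this product is exceptional for some $W\ge L$ with $n(W)>0$, replace $a$ by it, and update $K$, $N$ and $L$. Since $N$ decreases, the process stops.

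For the final sequence, let $W\ge L$ and $n:=n(W)>0$. The product is not exceptional, so by \eqref{fejer}
$$
\cos\frac{\pi}{L-n}\ge a_1\cos\frac{\pi}{W+2}>\cos\frac\pi L-\frac{\pi^2}{2W^2}.
$$
On the other hand $L-n\ge2$, whence
$$
\cos\frac\pi L-\cos\frac\pi{L-n}\ge\Big(\frac{\pi}{L-n}-\frac\pi L\Big)\sin\frac\pi L\ge\frac{2\pi n}{L^3}.
$$
Thus $n(W)\le L^3/W^2$ for all $W\ge L$, and
$$
\sum_{k\in K}k=\sum_{W\ge0}n(W)\le LN+\frac{L^3}{L-1}\le3L^2 .
$$
\Qed

\step{The shape of an exceptional sequence}

Let $u_0(x):=\sqrt2\cos\pi x$ for $|x|\le\frac12$ and $u_0(x):=0$ otherwise, and put $\beta:=u_0*u_0$. Then $\beta>0$ on $(-1,1)$, and
\begin{equation}\label{betahat}
\int_{-1}^1\beta(x)\cos\pi x\,dx=\Big(\int u_0(x)\cos\pi x\,dx\Big)^2=\frac12 .
\end{equation}
Bohman \cite{Boh} showed that $\beta$ minimizes $-f''(0)$ among normalized positive definite functions vanishing outside $[-1,1]$; see also \cite{EGR}. We need this for supports of prescribed measure.

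\begin{lemma}\label{lem:bohman}
Let $\mu$ be a symmetric probability measure on $\RR$ with $\int s^2d\mu\le\pi^2$, and let $f(x):=\int e^{isx}d\mu(s)$. If $E:=\{x>0:f(x)\ne0\}$ has measure at most $1$, then $f=\beta$.
\end{lemma}

\noindent{\bf Proof.} The curve $x\mapsto e^{isx}$ lies on the unit sphere of $L^2(\mu)$ and has speed at most $\pi$. Hence $f(x)\ge\cos\pi x$ for $|x|\le1$, and $(0,\frac12)\subseteq E$. So $E':=E\cap(\frac12,\infty)$ has measure at most $\frac12$.

We claim that no $g\in(\frac12,1)$ satisfies $f(jg)=f''(jg)=0$ for all $j\ge1$. Suppose that $g$ does, and let $F_n(t):=\sum_{|j|<n}(1-|j|/n)e^{ijt}$ be the Fej\'er kernel. Then for every $n$
\begin{equation}\label{lattice}
\int\Big(s^2-\frac{\pi^2}{g^2}\Big)F_n(gs+\pi)\,d\mu(s)=-f''(0)-\frac{\pi^2}{g^2}\le\pi^2-\frac{\pi^2}{g^2}<0 .
\end{equation}
The integrand is nonnegative for $|s|\ge\pi/g$. For $|s|<\pi/g$ we have
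$$
0\le F_n(gs+\pi)\le\min\Big(n,\frac1{n\cos^2(gs/2)}\Big)\le\frac1{\cos(gs/2)},
$$
so on this interval the integrand is uniformly bounded and tends to $0$ pointwise. Letting $n\to\infty$ contradicts \eqref{lattice}, and the claim follows.

Since $f\in C^2$, Taylor's formula shows that $f''$ vanishes at every non-isolated zero of $f$. The isolated zeros form a countable set. By the claim, almost every $g\in(\frac12,1)$ therefore has a multiple in $E'$. Consequently
$$
\frac12\le\sum_{j\ge1}\big|(\tfrac12,1)\cap j^{-1}E'\big|=\int_{E'}\omega(x)\,dx,\qquad\omega(x):=\sum_{x<j<2x}\frac1j .
$$
We have $\omega=1$ on $(\frac12,1)$. For $x>1$ and $n:=\lfloor x\rfloor$ we have $\omega(x)\le\sum_{j=n+1}^{2n+1}1/j<1$. As $|E'|\le\frac12$, the open set $E\cap(1,\infty)$ has measure zero, and so it is empty.

The theorem of Boas and Kac now gives $f=u*\tilde u$, with $u$ vanishing outside $[-\frac12,\frac12]$ and $\|u\|_2=1$. Since $d\mu=|\widehat u|^2ds/2\pi$, the function $u$ belongs to the Sobolev space $H^1(\RR)$, and $\|u'\|_2\le\pi$. In particular $u(\pm\frac12)=0$. By the case of equality in Wirtinger's inequality, $u$ is a unimodular multiple of $u_0$. \Qed

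\begin{lemma}\label{lem:shape}
Along any family of exceptional sequences with $N\to\infty$ we have $r/L\to0$ and $\varphi(\theta)/L\to\frac12$.
\end{lemma}

\noindent{\bf Proof.} Let $\mu_a$ be the image of the probability measure $\varphi(t)\,dt/2\pi$ on $[-\pi,\pi]$ under $t\mapsto Lt$. Its characteristic function $f_a$ satisfies $f_a(k/L)=a_k$. Moreover
$$
\int2L^2\Big(1-\cos\frac sL\Big)d\mu_a(s)=2L^2(1-a_1)<\pi^2 .
$$
The integrand is at least $4s^2/\pi^2$ on the support of $\mu_a$, and it tends to $s^2$ locally uniformly. So the measures $\mu_a$ are tight, and each weak limit $\mu$ satisfies $\int s^2d\mu\le\pi^2$. Along the corresponding subsequence, $f_a$ tends locally uniformly to the characteristic function $f$ of $\mu$.

Let $I\subseteq\{x>0:f(x)\ne0\}$ be a finite union of compact intervals. Eventually $a_k\ne0$ whenever $k/L\in I$, so that $L|I|-O(1)\le N$. Hence $|I|\le1$, and Lemma \ref{lem:bohman} gives $f=\beta$. As this holds for every weak limit, $f_a\to\beta$ locally uniformly along the whole family.

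Since $\beta>0$ on $[0,1)$, we get $p/L\to1$, that is, $r/L\to0$. At most $r$ elements of $K$ exceed $L$. Thus, by \eqref{betahat},
$$
\frac{\varphi(\theta)}{L}=\frac1L\sum_{|k|\le L}f_a\Big(\frac kL\Big)\cos\frac{\pi k}{L}+O\Big(\frac rL\Big)\longrightarrow\frac12 .
$$
\Qed

\step{A lower bound for an alternating sum}

For a function $v$ on $\ZZ$ put
$$
Dv(y):=v(y+1)+v(y-1)-2\cos\theta\cdot v(y),
$$
and let $b:=Da$. Then $b$ is even, $b_0=2(a_1-\cos\theta)$, and
\begin{equation}\label{bsymbol}
\sum_kb_ke^{ikt}=2(\cos t-\cos\theta)\varphi(t).
\end{equation}
The next lemma is where the exact number of frequencies enters.

\begin{lemma}\label{lem:greedy}
If $a$ is admissible and $r<p$, then there are integers $x_1<x_2<\cdots$ with $L-r\le x_j-x_{j-1}\le L$ for $j\ge2$, such that
\begin{equation}\label{lower}
\sum_{j,\nu=1}^J(-1)^{j-\nu}b_{x_j-x_\nu}\ge Jb_0\qquad(J\ge1).
\end{equation}
\end{lemma}

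\noindent{\bf Proof.} Note that $L-r=p+2$. Start with $x_1=0$. Given $x_1,\dots,x_{j-1}$, define
$$
Y(y):=\sum_{\nu<j}(-1)^{j-\nu}a_{x_{j-1}+y-x_\nu}\qquad(y\in\ZZ),
$$
and consider the window $I:=\{p+1,\dots,L+1\}$, which has $r+3$ elements.

If $y\in I$ and $Y(y)\ne0$, then for some $\nu<j$ the number $x_{j-1}+y-x_\nu$ is one of the $r$ elements of $K$ exceeding $p$. Each of these elements arises from at most one pair $(y,\nu)$, because the points $x_\nu$ are at least $p+2$ apart, while $I$ has diameter $r+2<p+2$. Hence $Y$ has three zeros $y_0<y_1<y_2$ in $I$.

Let $\sigma$ vanish outside $[y_0,y_2]$, and set
$$
\sigma(y):=\frac{\sin\theta(y-y_0)}{\sin\theta(y_1-y_0)}\ \text{ on }[y_0,y_1],\qquad
\sigma(y):=\frac{\sin\theta(y_2-y)}{\sin\theta(y_2-y_1)}\ \text{ on }[y_1,y_2].
$$
Since $y_2-y_0\le r+2<L$, we have $\sigma(y)>0$ for $y_0<y<y_2$. Also $D\sigma$ vanishes at all integers other than $y_0,y_1,y_2$. Summation by parts gives
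$$
\sum_{y_0<y<y_2}\sigma(y)DY(y)=\sum_yD\sigma(y)Y(y)=0 .
$$
So $DY(y)\ge0$ for some $y$ with $y_0<y<y_2$, and this $y$ lies in $[p+2,L]$. With $x_j:=x_{j-1}+y$ we obtain
$$
\sum_{\nu<j}(-1)^{j-\nu}b_{x_j-x_\nu}=DY(y)\ge0 .
$$
Summing over $j\le J$ proves \eqref{lower}. \Qed

\step{An upper bound for alternating sums}

Rescale \eqref{bsymbol} by writing
$$
h(s):=\frac1L\varphi\Big(\frac sL\Big),\qquad q(s):=2L^2\Big(\cos\frac sL-\cos\frac\pi L\Big),\qquad\Psi:=qh .
$$

\begin{lemma}\label{lem:upper}
There are absolute constants $d_0\in(0,\frac14]$ and $C$ with the following property. Let $a$ be admissible, satisfy \eqref{tail}, and have $\varphi(\theta)\ge L/4$. If $\xi_1,\dots,\xi_J$ are real numbers with $1-d_0\le\xi_j-\xi_{j-1}\le1$ for $2\le j\le J$, then
$$
\frac1{2\pi}\int_{-\pi L}^{\pi L}\Psi(s)\Big|\sum_{j=1}^J(-1)^je^{is\xi_j}\Big|^2ds\le C .
$$
\end{lemma}

\noindent{\bf Proof.} All implied constants below are absolute. We majorize $\Psi$ by a function whose Fourier transform is supported in $[-\frac32,\frac32]$, so that only neighbouring points $\xi_j$ interact.

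We have $0\le h\le2$ and $h(\pi)\ge\frac14$, and \eqref{tail} gives $|h'|\le6$. Further, $q(\pi)=0$, $|q''|\le2$, and $-q'(\pi)=2L\sin(\pi/L)\in[4,2\pi]$. With $\kappa:=-q'(\pi)h(\pi)\in[1,4\pi]$ it follows that
\begin{equation}\label{taylor}
|\Psi(s)+\kappa(s-\pi)|\le(2+12\pi)(s-\pi)^2 .
\end{equation}
Also $\Psi$ is even, and $\Psi\le0$ for $\pi\le|s|\le\pi L$.

Define the even entire functions
$$
\Phi_1(s):=\cos^2\frac s2\cdot\Big(\frac{\sin(s/8)}{s/8}\Big)^4,\qquad\Phi_0(s):=\frac{c\,\Phi_1(s)}{\pi^2-s^2}.
$$
Here $\Phi_1$ has a double zero at $\pi$, so $\Phi_0(\pi)=0$, and the constant $c>0$ is fixed by $\Phi_0'(\pi)=-1$. On $[0,2\pi]$ the function $\Phi_1$ is bounded below by a positive multiple of $(s-\pi)^2$, while $\Psi-\kappa\Phi_0=O((s-\pi)^2)$ by \eqref{taylor}. Hence, for a sufficiently large absolute constant $B$, the function
$$
\Phi:=\kappa\Phi_0+B\Phi_1=\Big(B-\frac{\kappa c}{s^2-\pi^2}\Big)\Phi_1
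$$
satisfies $\Phi\ge\Psi$ for $|s|\le2\pi$, and $0\le\Phi\le B\Phi_1$ for $|s|\ge2\pi$. In particular, $\Phi\ge\Psi$ on $[-\pi L,\pi L]$ and $\Phi\ge0$ outside this interval.

The function $\Phi$ has exponential type at most $\frac32$ and is $O(s^{-4})$ on the real line. By the Paley--Wiener theorem, the continuous even function
$$
R(x):=\frac1{2\pi}\int_\RR\Phi(s)e^{isx}\,ds
$$
vanishes for $|x|\ge\frac32$. The gaps $g_j:=\xi_j-\xi_{j-1}$ are at least $\frac34$. Thus the expression to be estimated is at most
\begin{equation}\label{neighbours}
\sum_{j,\nu=1}^J(-1)^{j-\nu}R(\xi_j-\xi_\nu)=R(0)+\sum_{j=2}^J\big(R(0)-2R(g_j)\big).
\end{equation}

Let $g=1-d$ with $0\le d\le\frac14$. Poisson summation gives
$$
R(0)-2R(g)=\sum_{j\in\ZZ}(-1)^jR(jg)=\frac1g\sum_{n\text{ odd}}\Phi\Big(\frac{n\pi}{g}\Big).
$$
Each of the terms $n=\pm1$ equals $\Phi(\pi+\pi d/g)=-\kappa\pi d/g+O(d^2)$. For odd $n$ with $|n|\ge3$ we have $|\cos(n\pi/2g)|\le|n|\pi d/2g$, so the corresponding term is $O(d^2n^{-2})$. Therefore
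$$
R(0)-2R(g)=-\frac{2\pi\kappa d}{g^2}+O(d^2).
$$
Since $\kappa\ge1$, this is nonpositive for $0\le d\le d_0$, with an absolute $d_0>0$. Then \eqref{neighbours} is at most $R(0)=O(1)$. \Qed

\step{Conclusion}

Suppose that the inequality of Theorem \ref{th:sparse} fails for arbitrarily large values of $N$. The offending sequences are exceptional, and by Lemma \ref{lem:angle} their values of $p$ are unbounded. By Lemma \ref{lem:tail} there are exceptional sequences satisfying \eqref{tail} with arbitrarily large $p$, hence with arbitrarily large $N$. By Lemma \ref{lem:shape} we can fix one of them for which
$$
r\le d_0L,\qquad r<p,\qquad\varphi(\theta)\ge L/4 .
$$
Take the integers $x_j$ from Lemma \ref{lem:greedy} and put $\xi_j:=x_j/L$. The gaps of the $\xi_j$ lie in $[1-d_0,1]$. By \eqref{lower}, \eqref{bsymbol} with $s=Lt$, and Lemma \ref{lem:upper},
$$
L^2Jb_0\le L^2\sum_{j,\nu=1}^J(-1)^{j-\nu}b_{x_j-x_\nu}
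=\frac1{2\pi}\int_{-\pi L}^{\pi L}\Psi(s)\Big|\sum_{j=1}^J(-1)^je^{is\xi_j}\Big|^2ds\le C
$$
for every $J$. Letting $J\to\infty$ gives $b_0\le0$, that is, $a_1\le\cos\theta$. This is a contradiction.

A polynomial in Problem \ref{pr:trig} with $|H|=n$ has at most $n+1$ frequencies. So $\Delta(n)\le\cos\frac{\pi}{n+3}$ for $n\ge N_0-1$. The reverse inequality was noted after \eqref{fejer}. \Qed

\sect{\S 6 Applications of Theorem \ref{th:sparse} and further connections}

Corollary 3 of \cite{KR}, which goes back to Boas and Kac, bounds $f(z)$ in terms of the largest $k$ with $z^k\in\Omega$. For large $N$, the number of such exponents can take its place.

\begin{corollary}\label{cor:count}
Let $G$ be any locally compact group, let $z\in\Omega$ have infinite order, and suppose that $z^k\in\Omega$ for at most $N$ positive integers $k$. If $N\ge N_0$, then
$$
\MM_G(\Omega,z)={\cal C}_G(\Omega,z)\le\cos\frac{\pi}{N+2},
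$$
with equality when these integers are $1,\dots,N$. For every $N\ge1$ the upper bound $\cos\frac{\pi}{N+N_0+2}$ holds.
\end{corollary}

\noindent{\bf Proof.} Combine Corollary \ref{cor:cyclic}, Theorem \ref{th:sparse} and \eqref{fejer}. For the last assertion use $N+N_0$ in place of $N$. \Qed

The inequality of Egerv\'ary and Sz\'asz \cite{ES} estimates an arbitrary coefficient of a nonnegative trigonometric polynomial in terms of its degree. The following counterpart involves neither the degree nor the dimension.

\begin{corollary}
Let $\varphi$ be a nonnegative trigonometric polynomial on $\TT^d$ with at most $2N+1$ nonzero Fourier coefficients, where $N\ge N_0$. Then
$$
|\widehat\varphi(\nu)|\le\widehat\varphi(0)\cos\frac{\pi}{N+2}\qquad(\nu\in\ZZ^d\setminus\{0\}),
$$
and the constant is best possible.
\end{corollary}

\noindent{\bf Proof.} We may assume that $\widehat\varphi(\nu)\ne0$. The function $\widehat\varphi/\widehat\varphi(0)$ is positive definite on $\ZZ^d$. Its support $\Omega$ is symmetric and contains at most $N$ positive multiples of $\nu$, so Corollary \ref{cor:count} applies. Fej\'er's example \eqref{fejer} shows sharpness. \Qed

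What remains of Problem \ref{pr:delta} is the finite range $n<N_0-1$. Lemma \ref{lem:greedy} does not require $N$ to be large. The obstacle is that Lemma \ref{lem:upper} covers only gaps close to $1$, and we obtain such gaps, together with the lower bound for $\varphi(\theta)$, from the limiting argument of Lemma \ref{lem:shape}.

\end{document}
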